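\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\cop}[1]{\textup{Copeland}$^{#1}$}
\newcommand{\vs}{\mathrm{vs}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\clip}{\mathrm{clip}}
\newcommand{\eps}{\varepsilon}

\title{Copeland Voting Resists Even Approximate Control,\\ but Not Approximate Bribery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faliszewski, Hemaspaandra, Hemaspaandra, and Rothe proved that \cop{\alpha} elections resist bribery and most types of control, in the sense that finding a cheapest successful attack is NP-hard. We ask whether an attacker who may overspend is stopped too. Call a resistance \emph{maximal} if it is NP-hard to tell an optimal cost of at most $N^{\eps}$ from one above $N^{1-\eps}$, where $N$ counts the candidates or voters concerned. For every rational $\alpha\in[0,1]$ we determine which resistances to budgeted attacks are maximal.

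For $0<\alpha<1$, all resistances to adding or deleting candidates or voters are maximal. For $\alpha\in\{0,1\}$ there are exactly three exceptions. With $m$ candidates, each exception can be approximated within $O(\sqrt{m\log m})$ but not within $2^{(\log m)^{1-\eps}}$, unless $\mathrm{P}=\mathrm{NP}$.

Resistance to bribery is maximal exactly when the bribery is constructive and either $0<\alpha<\frac12$, or $\frac12<\alpha<1$ and a unique winner is sought. For the usual system \cop{1/2} we find briberies of cost $(2+\eps)\opt+O(\log m)$ in polynomial time and of cost $(1+\eps)\opt+O(\log m)$ in quasi-polynomial time. In polynomial time, the factor $2$ is optimal under Almost-ETH, and the additive term is optimal up to a factor $\log\log m$ unless $\mathrm{FPT}=\mathrm{W}[1]$.
\end{abstract}

\section{Introduction}

\subsection{Llull's and Copeland's Election Systems}

In the election systems of Llull and of Copeland, every two candidates meet in a majority contest, and those who collect the most points win. The systems differ only in the value of a tie. Faliszewski, Hemaspaandra, Hemaspaandra, and Rothe~\cite{FHHR} made this value a parameter $\alpha$, so that Llull's system is \cop{1} and the usual Copeland system is \cop{1/2}.

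Their main theorem decides, for each $\alpha$ and each standard type of control, whether the chair's problem is NP-hard (\emph{resistance}) or in P (\emph{vulnerability}). For $0<\alpha<1$ they obtain resistance to all constructive control. For all $\alpha$ they obtain resistance to voter control and to bribery.

\subsection{Computational Social Choice}

Bartholdi, Tovey, and Trick~\cite{BTT} proposed computational hardness as a defense against control. When an attack has a budget, however, NP-hardness says only that the \emph{cheapest} attack is hard to find. Brelsford et al.~\cite{BFHSS} therefore studied approximate attacks. Recently Bui et al.~\cite{BCLN} determined which control problems are approximable for plurality, approval, and Condorcet elections.

Less is known for \cop{\alpha}. For $0<\alpha<1$, the resistance to adding an unlimited number of candidates~\cite{FHHR} excludes every approximation ratio for adding candidates. Betzler and Uhlmann~\cite{BU} related candidate control to dominating sets and proved W[2]-hardness. Xia~\cite{Xia} gave an $O(\log m)$-approximation for the margin of victory, which is essentially destructive bribery. We know of no polynomial lower bound on the ratio in the other cases, and of no better algorithm for bribery.

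\subsection{Outline of Our Results}

Our main result, Theorem~\ref{thm:control}, replaces every resistance to budgeted control in~\cite{FHHR} by a strong inapproximability result. It shows that the gap is as large as possible in all but three cases, and that in those three it is not. One of the maximal resistances is that of Llull's system to adding candidates, although there it is easy to decide whether the chair can succeed at all.

Theorem~\ref{thm:bribery} gives the corresponding classification for bribery. Here the answer changes at $\alpha=\frac12$. Below that value a tie removes points from the election, and choosing which contests to tie is hard at any reasonable price. At $\alpha=\frac12$, about twice the optimal budget is enough.

\subsection{Organization}

Section~\ref{sec:prelim} gives definitions and a construction used for both kinds of attack. Section~\ref{sec:bribery} treats bribery, and Section~\ref{sec:control} treats control. Section~\ref{sec:concl} states what remains open.

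\section{Preliminaries}\label{sec:prelim}

\subsection{Elections}

An election $(C,V)$ has $m$ candidates and $n$ voters, who are listed individually. A \emph{rational} voter ranks $C$ linearly. An \emph{irrational} voter may state an arbitrary strict preference on each pair. The \emph{margin} $\vs(a,b)$ is the number of voters who prefer $a$ to $b$ minus the number who prefer $b$ to $a$.

In \cop{\alpha}, candidate $a$ gets $1$, $\alpha$, or $0$ points against $b$ according as $\vs(a,b)$ is positive, zero, or negative. The candidates with the highest total score win. Throughout, $\alpha=\mu/\nu\in[0,1]$ is a fixed fraction in lowest terms.

\subsection{Bribery and Control Problems}

An attack on a distinguished candidate is \emph{constructive} if it aims to make that candidate a winner, and \emph{destructive} if it aims to prevent this. In the \emph{unique-winner model}, ``a winner'' is replaced by ``the only winner.'' We put $\eta=1$ in that model and $\eta=0$ in the nonunique-winner model.

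The budgeted types of control are adding candidates from a pool of spoilers (AC), deleting candidates other than the distinguished one (DC), adding voters from a pool (AV), and deleting voters (DV). The prefixes CC and DC mark constructive and destructive control. The numbers $m$ and $n$ include the pools. In \emph{bribery}, some voters have their preferences replaced.

The \emph{cost} of an attack is the number of candidates or voters added, deleted, or bribed. We write $\opt$ for the least cost of a successful attack, or $\infty$ if there is none. Algorithms need to succeed only when $\opt<\infty$, and we ignore the trivial case $\opt=0$. Unless we say otherwise, results hold in both winner models and both voter models.

\subsection{Maximal Resistance}

\begin{definition}
Let $N=m$ for candidate control, and $N=n$ for voter control and bribery. A system is \emph{maximally resistant} to an attack if, for every $\eps>0$, it is NP-hard to distinguish $\opt\le N^{\eps}$ from $\opt>N^{1-\eps}$. For voter control and bribery we require this even on instances with $m\le n^{\eps}$.
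\end{definition}

Every attack costs at most $N$, so the exponents cannot be improved. Control by partition has no budget. As observed in~\cite{BCLN}, resistance to it already excludes approximation for every objective, so we do not discuss it further.

Some reductions start from the NP-complete problem X3C. Its input is a set $\Omega$ of size $3k$ and three-element subsets $S_1,\dots,S_s$, where $s\ge k$. The question is whether $k$ of them cover $\Omega$.

\subsection{Constructing Instances of Elections}

The \emph{McGarvey pair} for $(a,b)$ consists of a vote that begins with $a>b$ and a vote that lists the other candidates in reverse order and ends with $a>b$. It raises $\vs(a,b)$ by $2$ and affects no other pair~\cite{McG}. Hence any table of wins and ties can be realized with rational voters. A \emph{regular tournament} has $2j+1$ candidates, each of whom defeats $j$ of the others and loses to $j$.

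\begin{construction}\label{con:hub}
Let $B$ be a set and let $\tau$ be an integer with $0\le\tau<|B|$. The candidates are $p$, the members of $B$, and three ordered blocks $D_1,D_2,D_3$ of sizes $|B|-\tau-1$, $|B|$, and $|B|$. Let $r$ be the first member of $D_2$. A \emph{pattern} is a set $\pi\subseteq B$, and its \emph{triple} consists of the votes
\begin{gather*}
D_1>D_2>D_3>\pi>p>B-\pi,\\
\pi>p>D_2>D_3>D_1>B-\pi,\qquad \pi>p>D_3>D_1>D_2>B-\pi.
\end{gather*}
A list of $n_0$ patterns has \emph{surplus} $g$ if each $b\in B$ lies in exactly $(n_0+g)/2$ of them. An election over these candidates is \emph{framed} if $p$ defeats all members of the blocks, these defeat all members of $B$, the members of $D_i$ defeat those of $D_{i+1}$ (indices modulo $3$), and within a block earlier members defeat later ones.
\end{construction}

\begin{lemma}\label{lem:hub}
\begin{enumerate}
\item Suppose $p$ gets $c$ points against $B$ in a framed election. If $c>\tau$ then $p$ is the unique winner, and if $c<\tau$ then $r$ is the unique winner.
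\item The triples of $n_0$ patterns with surplus $g\ge0$ give $\vs(b,p)=3g$ for all $b\in B$. They give margin at least $n_0-2g$ in each contest named in the definition of ``framed.''
\end{enumerate}
\end{lemma}
\begin{proof}
The score of $p$ is $3|B|-1+c-\tau$, that of $r$ is $3|B|-1$, and all others are at most $3|B|-2$. For the second part, one triple gives a block member margin $-1$ over each $b\in\pi$ and margin $3$ over each $b\notin\pi$. It gives margin at least $1$ in the other named contests.
\end{proof}

\section{Bribery}\label{sec:bribery}

\emph{Almost-ETH}~\cite{Man} is the hypothesis that, for every $\gamma>0$, 3SAT on $N$ variables cannot be decided in time $O(2^{N^{1-\gamma}})$.

\begin{theorem}\label{thm:bribery}
Let $\alpha\in[0,1]$ be rational.
\begin{enumerate}
\item \cop{\alpha} is maximally resistant to constructive bribery if $0<\alpha<\frac12$. In the unique-winner model this also holds if $\frac12<\alpha<1$.
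\item In all other cases, resistance to bribery is not maximal unless $\mathrm{P}=\mathrm{NP}$. For constructive bribery with $\alpha=0$ and rational voters, cost $O(m\cdot\opt+m^2\log m)$ is achievable in polynomial time. In the remaining cases, for each fixed $\eps>0$, one can achieve cost
\[
(2+\eps)\opt+O(\beta)\ \text{ in polynomial time},\qquad (1+\eps)\opt+O(\beta)\ \text{ in time }(nm)^{O(\log m)}.
\]
Here $\beta=m$ for constructive bribery with $\alpha>\frac12$ and rational voters, and $\beta=\log m$ otherwise. If $n$ is odd, both bounds hold with $\beta=\log m$ for every $\alpha$ and every variant.
\item The following hold for every variant, even when $n$ is odd.
\begin{enumerate}
\item Under Almost-ETH, no polynomial-time algorithm guarantees cost $(2-\eps)\opt+m^{c}$, for any constants $\eps,c>0$.
\item There is a constant $c>0$ such that, unless $\mathrm{FPT}=\mathrm{W}[1]$, no polynomial-time algorithm guarantees cost $f(\opt)+c\log m/\log\log m$ with $f$ computable.
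\end{enumerate}
\end{enumerate}
\end{theorem}

The three parts are proved in the next three subsections.

\subsection{Resistance to Approximate Bribery}

Suppose each edge of a graph is declared a win for one endpoint or a tie. The \emph{load} of a vertex is its number of wins plus $\alpha$ times its number of ties. Kern and Paulusma~\cite{KP} showed that meeting rational upper bounds on the loads is NP-hard for $\alpha\notin\{0,\frac12,1\}$. As noted in~\cite{FHHR}, fractional bounds are an obstacle to using this for bribery, since a briber can break the ties that would implement them. We therefore need integer bounds.

\begin{lemma}\label{lem:orient}
Let $0<\alpha<\frac12$, or let $\eta=1$ and $\frac12<\alpha<1$. Given a graph and integers $r_v\ge0$, it is NP-hard to decide whether every vertex $v$ can be given load at most $r_v-\eta/\nu$.
\end{lemma}
\begin{proof}
We first allow arbitrary multiples of $1/\nu$ as bounds. We reduce from SAT in which each variable occurs in exactly three clauses, twice with its \emph{major} sign and once with its \emph{minor} sign. This is NP-complete by the usual replacement of a variable by a cycle of copies~\cite{Tov}.

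There is a vertex for each variable and each clause. Each occurrence joins the two by a \emph{short link}, which is an edge, or by a \emph{long link}, which is a two-edge path whose middle vertex has bound $\alpha$. A clause with $j$ links has bound $j-1+\alpha$. It must therefore \emph{use} some link, meaning that it does not win its edge of that link.

A middle vertex can win no edge and can tie at most one. So the least load that a link puts on its variable is as follows.
\begin{center}
\begin{tabular}{l|cc}
 & unused & used\\\hline
short link & $0$ & $\alpha$\\
long link & $\alpha$ & $1$
\end{tabular}
\end{center}
These values are attainable, with a used link putting load $\alpha$ on the clause.

If $\alpha<\frac12$, major occurrences get short links, minor occurrences get long links, and variables have bound $\max(1,3\alpha)$. Links of one sign can be used within this bound, whereas using both signs costs at least $1+\alpha$, which exceeds it. If $\alpha>\frac12$, we exchange short and long and take the bound $\max(2,3\alpha)$. Again one sign can be used, whereas both signs cost at least $1+2\alpha$. So the bounds can be met exactly if the formula is satisfiable.

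To make the bounds integral we use \emph{anchors}. An anchor is a gadget, joined to a vertex $v$ by one edge, that cannot win this edge but can tie it.

For $\eta=1$, a pendant vertex $u$ with $r_u=1$ is an anchor. For $\eta=0$ and $\alpha<\frac12$, take the complete graph on $\nu+1$ vertices, each with bound $\mu$, and remove an edge $xy$. Join $x$ to $v$, and join $y$ to a new vertex with bound $1$. Tying all edges meets the $\nu+1$ bounds exactly. Every internal edge contributes at least $2\alpha$ to their total load, so the two outer edges can contribute at most $2\alpha<1$. Hence $x$ cannot defeat $v$.

Finally, if $v$ has bound $c_v$, choose $0\le j<\nu$ such that $r_v=c_v+j\alpha+\eta/\nu$ is an integer, and attach $j$ anchors to $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bribery}, part 1]
Take an instance of Lemma~\ref{lem:orient} with $N$ vertices. We may assume $r_v\le N$. The candidates are the vertices, the distinguished candidate $p$, and a regular tournament $D$ of size $2N+1$.

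Candidate $p$ defeats all of $D$ and loses to the vertices. Adjacent vertices tie, and nonadjacent vertices have an arbitrary strict outcome. If $v$ has $\rho_v\in[1,N]$ wins so far, it defeats $2N+1-r_v-\rho_v$ members of $D$ and loses to the rest. We realize each strict outcome by $W$ McGarvey pairs, and add two mutually reversed votes for each edge.

Bribing fewer than $W$ voters can change only the outcomes on edges. Then $p$ has score $2N+1$, members of $D$ have at most $2N$, and $v$ has $2N+1-r_v$ plus its load. Loads are multiples of $1/\nu$, so $p$ succeeds exactly if the bounds are met. Conversely, any outcomes on the edges can be produced by replacing reversed pairs with McGarvey pairs.

Thus $\opt\le m^2$ for yes-instances and $\opt\ge W$ for no-instances. Since $W\le n\le(W+1)m^2$, it suffices to let $W$ be a large constant power of $m$.
\end{proof}

The same instances show that in these cases constructive microbribery, where each flip of a pairwise preference costs one unit, is NP-hard. This settles part of a question in~\cite{FHHR}.

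\subsection{Vulnerability to Approximate Bribery}

Our algorithms first choose whom to bribe and then choose the new votes. For $x\in[0,1]^V$ put
\[
R_x(a,b)=\sum_{v\text{ prefers }b\text{ to }a}x_v,\qquad M_x(a,b)=\vs(a,b)+2R_x(a,b).
\]
We identify sets of voters with their indicator vectors. Then $M_S(a,b)$ is the largest margin of $a$ over $b$ obtainable by bribing $S$, and $M_V(a,b)=n$.

Fix an optimal bribery. Let $S^*$ be the bribed set, $k=|S^*|$, and $E^*$ the resulting election. Call $(a,b)$ \emph{needed} if $a$ ties or defeats $b$ in $E^*$. Needed pairs satisfy $M_{S^*}(a,b)\ge0$.

We use derandomized rounding~\cite{Rag}. Given $x$, one can find in polynomial time a set $S$ such that $|S|$ and all $R_S(a,b)$ differ from $\|x\|_1$ and $R_x(a,b)$ by $O(\sqrt{\|x\|_1\log m}+\log m)$. For fixed $\delta>0$ this is at most $\delta\|x\|_1+c_\delta\log m$.

\begin{lemma}\label{lem:select}
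Fix $\eps>0$. Given $\lambda\ge1$, one can compute in polynomial time a list of sets, one of which, $S$, has size at most $(2+\eps)k+O(\lambda+\log m)$ and the following property. Either $S=V$, or $|S|\ge\lambda$ and $M_S(a,b)\ge\lambda$ for all needed pairs. In time $(nm)^{O(\log m)}$, the same holds with $1+\eps$ in place of $2+\eps$.
\end{lemma}
\begin{proof}
Try all values of $k$, and fix a small $\delta\le\frac14$. We first find $x$ and $\Delta$ with $M_x\ge-\Delta$ on needed pairs and $\|x\|_1+\Delta\le2k$. In polynomial time we take $x=0$ and $\Delta=2k$.

In quasi-polynomial time we use exhaustive sampling, as in~\cite{AKK}. By Hoeffding's inequality, some multiset of $O(\delta^{-2}\log m)$ voters from $S^*$ has the following property. For all $a,b$, the fraction $q(a,b)$ of its members who prefer $b$ to $a$ is within $\delta$ of $R_{S^*}(a,b)/k$. We try all multisets of this size and solve the linear program
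\[
x\in[0,1]^V,\qquad \|x\|_1\le k,\qquad R_x(a,b)\ge(q(a,b)-\delta)k\quad\text{for all }a\neq b.
\]
For the right multiset $S^*$ is feasible, and every solution has $M_x\ge M_{S^*}-4\delta k$. So we take $\Delta=4\delta k$.

Now put $\Lambda=4\delta(2k+\lambda)+4c_\delta\lceil\log m\rceil$ and $\rho=(\Delta+\lambda+\Lambda)/n$. If $\rho\ge1$, take $S=V$. Otherwise let $x'=(1-\rho)x+\rho\mathbf 1$. On needed pairs,
\[
M_{x'}=(1-\rho)M_x+\rho n\ge\lambda+\Lambda.
\]
Also $\rho n\le\|x'\|_1\le\|x\|_1+\rho n\le2k+\lambda+\Lambda$, so rounding $x'$ has error at most $\Lambda/2$. The rounded set $S$ has $M_S\ge\lambda$ on needed pairs and $\lambda\le|S|\le\|x\|_1+\Delta+\lambda+2\Lambda$. Choosing $\delta$ small gives both bounds.
\end{proof}

A \emph{scheme} assigns to each ordered pair of distinct candidates a value $y(a,b)\in\{0,\frac12,1\}$, with $y(a,b)+y(b,a)=1$. Its \emph{scores} are $\sigma(a)=\sum_b y(a,b)$. It is \emph{integral} if $\frac12$ does not occur.

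Rational voters cannot in general reproduce a scheme pair by pair. The next lemma shows that they can reproduce its scores. The procedure is in the spirit of the auction algorithm~\cite{Ber}.

\begin{lemma}\label{lem:realize}
There is a number $\ell=O(\log m)$ with the following property. Let $w$ be an antisymmetric integer matrix of margins whose off-diagonal entries have equal parity, and let $K\ge1$ be an integer. Let $y$ be a scheme, integral if that parity is odd, such that $y(a,b)>0$ implies $w(a,b)+2K>0$. Then one can compute, in time polynomial in $m$ and $K$, a list of $2(K+\ell)$ rational votes whose addition to $w$ gives each $a$ the \cop{1/2} score $\sigma(a)$.
\end{lemma}
\begin{proof}
Name the candidates $0,\dots,m-1$. Let $\clip(u)=\max(-K,\min(K,u))$. For $z\in\mathbb Z^m$ put
\[
t_a(b)=\lfloor(z_a+b)/m\rfloor,\qquad A_z(a,b)=\clip\bigl(t_a(b)-t_b(a)\bigr).
\]

\emph{Finding $z$.} Compute scores from the margins $w+2A_z$. Start with $z=0$. While some $a$ has score above $\sigma(a)$, decrease $z_a$ by one.

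Such a step changes at most one margin, and lowers it by $2$ for $a$. So it moves at most one unit of score from $a$ to another candidate, where a unit is $1$ for odd margins and $\frac12$ for even margins. Hence every $c$ with $z_c<0$ has score at least $\sigma(c)$. The scores and the $\sigma(c)$ have the same sum, so they are equal when the procedure stops.

Suppose we are about to decrease some $z_a\le-(K+2)m^2$. Some candidate $c$ has score below $\sigma(c)$, and so has $z_c=0$. The values of $z$ between $z_a$ and $0$ therefore have a gap of length at least $(K+2)m$. Let $U$ be the set of candidates below this gap. All of them have negative $z$-values, and $a\in U$. So their total score exceeds $\sum_{c\in U}\sigma(c)$.

But for $c\in U$ and $d\notin U$, the margin of $d$ over $c$ is $w(d,c)+2K$. Thus $d$ defeats $c$ unless $y(c,d)=1$, and $c$ gets at most $y(c,d)$ points against $d$. Contests inside $U$ contribute $\binom{|U|}{2}$ to both totals. This is a contradiction, so the procedure stops within $(K+2)m^3$ steps.

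\emph{Finding the votes.} Say that a matrix $A$ has \emph{price} $c$ if $2A$ is the margin matrix of $c$ pairs of rational votes. Prices add under sums, are unchanged by negation, and can be raised by adding mutually reversed votes. We identify an ordered pair $(a,b)$ with the matrix having $1$ at $(a,b)$ and $-1$ at $(b,a)$, and a set of pairs with the sum of these. A \emph{comparison} is a condition of the form $f(a)>g(b)$. We use three facts.
\begin{enumerate}
\item[(P1)] A sum of matrices of price $c$, supported on disjoint candidate sets, has price $c$. Concatenate the votes for these sets, using opposite orders of the sets in the two votes of each pair.
\item[(P2)] For disjoint $X$ and $Y$, the pairs in $X\times Y$ that satisfy one comparison have price $1$. The first vote sorts $X\cup Y$ by decreasing value, with $Y$ first among equal values. The second puts $X$ above $Y$, reversing the order within each.
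\item[(P3)] For disjoint $X$ and $Y$, the pairs in $X\times Y$ that satisfy two comparisons have price $O(\log m)$. So do the pairs of distinct members of one set that satisfy one comparison. In the first case sort $X\cup Y$ by the second comparison as in (P2), and in the other case sort arbitrarily. Halve the list recursively. At each level, (P1) and (P2) handle the pairs separated there.
\end{enumerate}
Write $z_a=mh_a+q_a$ with $0\le q_a<m$, and put $\Delta=h_a-h_b$. Then $t_a(b)=h_a+\theta(a,b)$, where $\theta(a,b)\in\{0,1\}$ indicates the comparison $q_a+b\ge m$. We have
\[
\clip(\Delta)=\sum_{j=0}^{K-1}\operatorname{sign}\Bigl(\Bigl\lfloor\frac{h_a+j}{K}\Bigr\rfloor-\Bigl\lfloor\frac{h_b+j}{K}\Bigr\rfloor\Bigr).
\]
Each summand has price $1$: sort twice, breaking ties in opposite ways. The antisymmetric remainder $A_z(a,b)-\clip(\Delta)$ equals
\[
\theta(a,b)-\theta(b,a)\ \text{ if }|\Delta|<K,\qquad -\theta(b,a)\bigl(1-\theta(a,b)\bigr)\ \text{ if }\Delta=K,\qquad 0\ \text{ if }|\Delta|>K.
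\]

Group the candidates into bands by $\lfloor h_a/K\rfloor$. Inside a band, (P3) applies directly. For $a$ in one band and $b$ in the next lower band, the pairs with $\Delta<K$ contribute the difference of two sets, each defined by two comparisons. The pairs with $\Delta=K$ split, according to $h_b$, into parts with disjoint supports, each defined by two comparisons. Nonadjacent bands contribute nothing.

Apply (P1) to the single bands, and then to the adjacent bands with even and with odd lower index. The remainder has price $O(\log m)$.
\end{proof}

An oriented matching has price $1$ by (P1) and (P2). All unordered pairs $\{a,b\}$ split into $m$ matchings according to $a+b\bmod m$. So every antisymmetric integer matrix with entries of absolute value at most $u$ has price $mu$. We call this \emph{direct correction}.

\begin{proof}[Proof of Theorem~\ref{thm:bribery}, part 2]
Let $p$ be the distinguished candidate. Apply Lemma~\ref{lem:select} with $\lambda=2\ell+3$, increased by $2m$ when $\beta=m$. We rewrite the votes of each listed set as described below and return the cheapest success. If $S=V$, all voters put $p$ first, or last for destructive bribery. So let $S\ne V$ be the set promised by the lemma. Call $(a,b)$ \emph{allowed} if $M_S(a,b)\ge\lambda$. Needed pairs are allowed.

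\emph{Destructive bribery.} For each $c\ne p$, try putting $c$ first and $p$ last in all votes of $S$. Then $c$ wins every contest that it won or tied in $E^*$, and $p$ loses every contest that it lost or tied there. This succeeds for the candidate $c$ that blocks $p$ in $E^*$.

\emph{Constructive bribery with $n$ odd or $\alpha\ge\frac12$.} Call a scheme \emph{good} if it is positive only on allowed pairs and its scores make $p$ a winner, or the only winner if $\eta=1$. If $\alpha=\frac12$ or $n$ is odd, the outcomes in $E^*$ form a good scheme, which is integral for odd $n$.

In the other cases there is a good integral scheme. To see this, break the ties of $p$ in $E^*$ in its favor, and let $T$ be its new, integer, score. Consider a rival with $u$ wins and $t$ ties in $E^*$. If $\eta=0$, then $u+t/2\le u+\alpha t\le T$. Orient the remaining ties so that in-degree and out-degree differ by at most one at each candidate. The rival ends with at most $u+\lceil t/2\rceil\le T$ points. If $\eta=1$, then $\alpha=1$ and $u+t<T$, so any orientation will do.

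We find a good scheme of the required kind by maximum flow. Give $p$ a win in each of its allowed contests. Then distribute the point, or the two half-points, of every other contest among the allowed recipients, subject to the upper bound set by the score of $p$.

Irrational voters can realize the scheme pair by pair, since the margin of $a$ over $b$ can be given any value of the right parity between $-M_S(b,a)$ and $M_S(a,b)$.

For rational voters, reserve $2m$ votes of $S$ if $\beta=m$. If the number of remaining votes of $S$ is odd, fix one of them arbitrarily. Write the number left as $2(K+\ell)$, and note that $K\ge1$. Let $w$ be the margins produced by $V-S$ and the fixed vote, if any. Allowed pairs satisfy
\[
w(a,b)+2K\ge M_S(a,b)-(\lambda-1)>0.
\]
So Lemma~\ref{lem:realize} realizes the scores of the scheme, which finishes the cases $\alpha=\frac12$ and $n$ odd. In the other cases the \cop{1/2} scores are integers, so every candidate has an even number of ties. Choose an Eulerian orientation of the ties, and impose it by direct correction with the reserved votes. The result has the same scores and no ties.

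\emph{Constructive bribery with $\alpha=0$ and $n$ even.} With irrational voters, let $p$ win each of its allowed contests. Tie every other contest that is allowed in both directions, and give each remaining contest to its winner in $E^*$. Compared with $E^*$, candidate $p$ loses no points and no rival gains any.

With rational voters we choose $S$ differently. Try all $k$, and let $\rho n=c(mk+m^2\log m)$ for a large constant $c$. If $\rho\ge1$, bribe everyone. Otherwise round $\rho\mathbf 1$ to $S$, and fix one vote of $S$ if $|S|$ is odd. The margins of $V-S$ and this vote differ from $(1-\rho)\vs$ by at most some $e=O(\sqrt{\rho n\log m})$.

Among the contests with $|\vs|\le2k$, we let $p$ win its own and tie the rest. All other contests keep their original winners, as they do in $E^*$. Again $p$ loses no points and no rival gains any. Each margin must be changed by at most $2k+e+2$. Direct correction takes at most $m(2k+e+2)$ votes, which is less than $|S|$ for large $c$.

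Each of these polynomial-time algorithms has cost polynomial in $\opt$ and $m$. This excludes maximal resistance unless $\mathrm{P}=\mathrm{NP}$.
\end{proof}

\subsection{Limits to Approximate Bribery}

Both lower bounds use Construction~\ref{con:hub}. Given $n_0$ patterns with surplus $\kappa\ge1$, take their triples and $\kappa+1$ further votes from the triple of the empty pattern. Then $n$ is odd, and $\vs(b,p)=2\kappa-1$ for all $b\in B$. If $n_0>3\kappa+1+2h$, the election remains framed after any bribery of at most $h$ voters.

Say that a set of voters \emph{covers} $b$ if at least $\kappa$ of them have $b$ in their pattern. Bribing the set lets $p$ defeat only covered members of $B$, and moving $p$ to the top defeats all of these. So, within budget $h$, covering more than $\tau$ members lets the briber make $p$ the unique winner. Covering fewer than $\tau$ leaves $r$ the unique winner. This handles constructive bribery for $p$ and destructive bribery against $r$ at once. Note that adding an empty pattern lowers the surplus by one.

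\begin{proof}[Proof of Theorem~\ref{thm:bribery}, part 3(a)]
Manurangsi~\cite[Theorem~1]{Man} proves the following under Almost-ETH, for each fixed $\delta>0$. No polynomial-time algorithm, given an $N$-vertex graph and $k$, distinguishes a graph with a $k$-clique from one in which every $k$ vertices span at most $\delta\binom k2$ edges. We take $\delta=\eps/100$. We may assume that $k\ge1/\delta$ and that $N$ is a large power of $2$.

Let $B$ have size $M=N^8$, and split it into equal parts $B_v$, one for each vertex. Let $L\ge N^2$ be a constant power of $N$. Put $\kappa=3kL$ and $\tau=kM/N-1$. Write $\Gamma[u]$ for the closed neighborhood of $u$.

Let $H$ be the $M\times M$ tensor power of the $4\times4$ matrix with $-1$ on the diagonal and $1$ elsewhere. Its rows are orthogonal, and its columns, which we index by $B$, sum to $N^4$. The patterns are:
\begin{enumerate}
\item[(i)] for each vertex $u$, $L$ copies of $\bigcup_{v\in\Gamma[u]}B_v$;
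\item[(ii)] for each vertex $v$, $L(N-|\Gamma[v]|)$ copies of $B_v$;
\item[(iii)] for each row $i$ of $H$, $5L/N^2$ copies of $\{b:H_{ib}=1\}$.
\end{enumerate}
Each $b$ lies in exactly $LN$ patterns of types (i) and (ii), and these have surplus at least $-2LN^2$. Type (iii) has surplus $5LN^2$. So we can add empty patterns until the surplus is $\kappa$. As $n_0\ge5LN^6$, the election remains framed within budget $2\kappa$.

If there is a $k$-clique, its $\kappa$ voters of type (i) cover $kM/N>\tau$ candidates. So $\opt\le\kappa$.

In the sparse case, suppose at most $(2-\eps)\kappa$ voters cover a set $F$ of size $\tau\ge kM/(2N)$. Then their patterns meet $F$ in at least $\kappa|F|$ incidences. We bound the incidences by type.

For type (i), the count is bilinear in the numbers of bribed voters per vertex and the numbers $|F\cap B_v|$. These are at most $3L$ and $M/N$, with sums at most $2k\cdot3L$ and $k\cdot M/N$. The maximum is attained at an extreme point, which is given by two vertex sets of sizes at most $2k$ and $k$. Their union spans at most $\delta\binom{3k}{2}$ edges, by averaging. So the count is at most
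\[
3L(M/N)(9\delta k^2+k)\le20\delta\kappa|F|.
\]
For type (ii), it is at most $2\kappa M/N\le4\delta\kappa|F|$.

For type (iii), let $x_i$ count the bribed voters of row $i$. Then $x_i\le5\kappa/N^2$, so $\|x\|_2^2\le10\kappa^2/N^2$. The count is
\[
\tfrac12|F|\,\|x\|_1+\tfrac12x^{\mathsf T}H\mathbf 1_F\le\bigl(1-\tfrac\eps2\bigr)\kappa|F|+\tfrac12\|x\|_2\sqrt{M|F|}\le\Bigl(1-\frac\eps2+\frac3{\sqrt N}\Bigr)\kappa|F|.
\]
The three bounds sum to less than $\kappa|F|$, a contradiction. Hence $\opt>(2-\eps)\kappa$.

Since $m\le4N^8$, we can choose $L$ so that $m^c\le\eps\kappa$. This excludes cost $(2-2\eps)\opt+m^c$, and $\eps$ was arbitrary.
\end{proof}

The first step of the next proof derives, in the form we need, the near-logarithmic hardness of parameterized set cover due to Guruswami and Ren~\cite{GR}; see also Lin and Zheng~\cite{LZ}.

\begin{proof}[Proof of Theorem~\ref{thm:bribery}, part 3(b)]
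Let $G$ be an $N$-vertex instance of $k$-Clique, and let $h=\lfloor\log N/\log\log N\rfloor$. By~\cite{FKS}, one can construct in polynomial time a family $\Phi$ of maps $V(G)\to[4h^2]$ such that every set of at most $2h$ vertices is mapped injectively by some member.

Let $\mathcal U$ consist of the pairs $(\varphi,J)$, where $\varphi\in\Phi$ and $J$ is a graph on $[4h^2]$ with at most $h$ edges and no $k$-clique. An edge $uv$ of $G$ \emph{hits} $(\varphi,J)$ if $\varphi(u)\varphi(v)$ is not an edge of $J$. The edges of a $k$-clique hit all of $\mathcal U$. If $G$ has no $k$-clique, any $h$ edges miss the pair formed by a map that is injective on their endpoints and by their image.

Let $B=\mathcal U\times\binom{[3h]}{h}\times[h+2]$, $\tau=|B|-1$, and $\kappa=1$. Each edge of $G$ gives the pattern of all members of $B$ whose first coordinate it hits. Add singleton patterns until all members of $B$ lie in equally many patterns. For each $j\in[3h]$, let $\pi_j$ contain the members whose second coordinate omits $j$. The list $\pi_1,\dots,\pi_{3h}$ has surplus $h$. Add at least three copies of this list, and enough to make the total surplus positive. Then add empty patterns until the surplus is $1$. All this takes time $N^{O(1)}$, with an exponent independent of $k$.

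Assume $k^2\le h$. A $k$-clique gives $\opt\le k^2$. If there is none, consider any $h$ voters. Their edges miss some first coordinate, and their patterns $\pi_j$ miss some second coordinate. Their singletons miss at least two of the $h+2$ candidates with these coordinates. So $\opt>h$.

For a small absolute constant $c$ we have $c\log m/\log\log m\le h/2$. The assumed algorithm would thus decide $k$-Clique whenever $N$ exceeds a computable function of $k$. Smaller instances are solved by brute force, so $\mathrm{FPT}=\mathrm{W}[1]$.
\end{proof}

\section{Control}\label{sec:control}

Destructive candidate control is in P~\cite{FHHR}. This leaves six budgeted types, and the following theorem, summarized in Table~\ref{tab:control}, is our main result.

\begin{theorem}\label{thm:control}
Let $\alpha\in[0,1]$ be rational.
\begin{enumerate}
\item \cop{\alpha} is maximally resistant to CCAV, DCAV, CCDV, and DCDV. It is maximally resistant to CCAC if $\alpha>0$, and to CCDC if $0<\alpha<1$.
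\item The three remaining cases are CCAC for $\alpha=0$ and CCDC for $\alpha\in\{0,1\}$. In each, one can achieve cost $O(\opt^2\log m)$, and ratio $O(\sqrt{m\log m})$, in polynomial time. So these resistances are not maximal unless $\mathrm{P}=\mathrm{NP}$.
\item These three cases are NP-hard to approximate within $2^{(\log m)^{1-\eps}}$ for every $\eps>0$. For $\alpha=1$, CCDC is NP-hard to approximate within $m^c$ for some $c>0$.
\end{enumerate}
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Control type & $\alpha=0$ & $0<\alpha<1$ & $\alpha=1$\\\hline
CCAC & S & M & M\\
CCDC & S & M & S\\\hline
CCAV, DCAV & M & M & M\\
CCDV, DCDV & M & M & M\\\hline
\end{tabular}
\caption{\label{tab:control}Approximate control in \cop{\alpha}. M marks maximal resistance. S marks a case with ratio $O(\sqrt{m\log m})$ that is hard to approximate within $2^{(\log m)^{1-\eps}}$. All entries were shown NP-hard in~\cite{FHHR}.}
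\end{table}

Part 1 follows from Theorems~\ref{thm:interior}, \ref{thm:llull}, and~\ref{thm:voter}. Parts 2 and 3 are proved in Section~\ref{sec:three}.

\subsection{Candidate Control}

The distinguished candidate is $p$. We describe elections by their strict outcomes, and \emph{all contests not mentioned are ties}.

\subsubsection{Tie Values Strictly Between 0 and 1}

\begin{theorem}\label{thm:interior}
For $0<\alpha<1$, \cop{\alpha} is maximally resistant to CCAC and CCDC.
\end{theorem}
\begin{proof}
We reduce from Independent Set. Let the graph have $s$ vertices, none of them isolated, and let $h$ be the desired size. Adding a disjoint edge and increasing $h$ by one preserves the answer. So we may assume that $j=\alpha(h-\eta)/(1-\alpha)$ is a positive integer. Besides $p$ and the vertices, there are the following candidates.
\begin{itemize}
\item There are $1+\eta$ \emph{helpers}, defeated by $p$.
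\item Each edge has $\nu L$ \emph{edge guards}, who defeat its two endpoints.
\item There are $L$ \emph{size guards}, defeated by all vertices. Each defeats $j+1+\eta$ private candidates of its own.
\end{itemize}
Up to a common additive term, a candidate's score is $(1-\alpha)\cdot\text{wins}-\alpha\cdot\text{losses}$. Suppose the set $I$ of vertices and all other candidates take part. This value is then
\begin{align*}
&(1-\alpha)(1+\eta)&&\text{for }p,\\
&(1-\alpha)|I\cap e|&&\text{for a guard of edge }e,\\
&(1-\alpha)(1+\eta)+\alpha(h-\eta-|I|)&&\text{for a size guard.}
\end{align*}
For everyone else it is negative. In particular, for a vertex it is at most $(1-\alpha)L-\alpha\nu L$. So $p$ succeeds exactly if $I$ is independent and $|I|\ge h$.

For CCAC, the spoilers are the vertices. Then $\opt\le s$ for yes-instances and $\opt=\infty$ otherwise.

For CCDC, yes-instances again have $\opt\le s$. Deleting fewer than $L$ candidates leaves a guard of every edge, and a size guard with all its private candidates. Their values are as displayed, and the value of $p$ can only drop. So no-instances have $\opt\ge L$. Since $L\le m\le Ls^{O(1)}$, it suffices to let $L$ be a large constant power of $s$.
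\end{proof}

\subsubsection{Adding Candidates in Llull's System}

For $\alpha=1$ the chair's problem is monotone, and we approach it through monotone circuits. These have AND and OR gates of unbounded fan-in, where an empty AND is true and an empty OR is false. A \emph{node} is an input or a gate. The \emph{threshold} $r_u$ of a node $u$ is $0$ for an input, $1$ for an OR gate, and the number of predecessors for an AND gate.

Umans~\cite{Uma} used expanding graphs to obtain polynomial gaps for related problems. We use the expanders of Guruswami, Umans, and Vadhan~\cite[Theorem~3.3]{GUV}. Let $E$ be an irreducible polynomial of degree $d$ over $\mathbb F_q$. For a polynomial $f$ of degree less than $d$ and for $y\in\mathbb F_q$, put
\[
F_y(f)=\bigl(f(y),\,(f^h\bmod E)(y),\,\dots,\,(f^{h^{g-1}}\bmod E)(y)\bigr)\in\mathbb F_q^{\,g}.
\]
Their theorem says that every set $\mathcal F$ of at most $h^g$ such polynomials gives rise to at least $(q-(d-1)(h-1)g)|\mathcal F|$ distinct pairs $(y,F_y(f))$. If $q$ and $h$ are powers of $2$, each $F_y$ is additive, and $E$ can be found in time polynomial in $d$ and $q$~\cite{Sho}.

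\begin{lemma}\label{lem:circuit}
Fix an integer $g\ge3$. From an X3C instance one can compute in polynomial time a number $w\ge2$ and a monotone circuit of size $w^{O(1)}$ with between $w^{g^2}$ and $w^{g^2+3g+3}$ inputs, such that the following holds. If there is an exact cover, the circuit accepts a set of at most $w^{g+3}$ inputs. If there is none, every accepted set has at least $w^{g^2}$ inputs.
\end{lemma}
\begin{proof}
Let $d=3k$ and $\Omega=\{0,\dots,d-1\}$. Let $w$ be the least power of $2$ with $w\ge\max(ks+1,2dg)$. Put $h=w^g$, $q=w^{g+2}$, and $t=g^2+2$. For $S\subseteq\Omega$ let $f_S=\sum_{e\in S}Y^e\in\mathbb F_q[Y]$. A sum of $k$ polynomials $f_{S_i}$ equals $f_\Omega$ exactly if the corresponding sets form an exact cover.

The inputs are the triples $(j,y,a)\in[k]\times\mathbb F_q\times\mathbb F_q^{\,g}$. Let $T$ be a set of inputs. A \emph{witness} for a tuple $(y_1,\dots,y_t)\in\mathbb F_q^{\,t}$ is a sequence $v_0=0,v_1,\dots,v_k$ in which each difference $v_j-v_{j-1}$ is one of $f_{S_1},\dots,f_{S_s}$, and
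\[
(j,y_i,F_{y_i}(v_j))\in T\quad\text{and}\quad F_{y_i}(v_k)=F_{y_i}(f_\Omega)\qquad\text{for all }i\in[t],\ j\in[k].
\]
The circuit accepts $T$ if every tuple has a witness. For a given tuple, a dynamic program checks this with the states $(j,F_{y_1}(v_j),\dots,F_{y_t}(v_j))$. By additivity, a state is reachable if its $t$ inputs are in $T$ and one of its $s$ preceding states is reachable. So the circuit is monotone and has polynomial size.

The partial sums of an exact cover give an accepted set of $kq\le w^{g+3}$ inputs.

Now suppose that there is no exact cover, and that $T$ is accepted with $|T|<h^g=w^{g^2}$. Call $f$ \emph{$j$-popular} if $(j,y,F_y(f))\in T$ for at least $q/w$ values of $y$. Fewer than $h^g$ polynomials are $j$-popular. Indeed, $(d-1)(h-1)g\le q/(2w)$, so expansion applied to $h^g$ of them would give
\[
\Bigl(q-\frac q{2w}\Bigr)h^g\le|T|+\Bigl(q-\frac qw\Bigr)h^g,
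\]
and hence $|T|\ge h^g$.

Fix a witness for each tuple. Suppose first that some $v_j$ with $j\ge1$ is not $j$-popular, and take the least such $j$. Then $v_{j-1}$ is $v_0$ or is $(j-1)$-popular. So there are at most $ksh^g$ possibilities for $(j,v_j)$. Each can occur for at most a fraction $w^{-t}$ of the tuples, because $v_j$ is unpopular.

Otherwise $v_k$ is $k$-popular, which leaves fewer than $h^g$ possibilities. Since $v_k\ne f_\Omega$, the two polynomials agree at fewer than $d\le q/w$ points. So each possibility again occurs for at most a fraction $w^{-t}$ of the tuples.

Altogether we have accounted for a fraction at most $(ks+1)h^gw^{-t}\le1/w$ of all tuples, a contradiction.
\end{proof}

\begin{theorem}\label{thm:llull}
\cop{1} is maximally resistant to CCAC.
\end{theorem}
\begin{proof}
Call a set of nodes \emph{closed} if it contains the output and, with each node $u$, at least $r_u$ predecessors of $u$. The chair will pay for gates as well as inputs. To make the gates negligible we compose the circuit with itself, as in~\cite{ABMP}.

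Let $\mathcal C$ be the circuit of Lemma~\ref{lem:circuit}, and let $Z$ be its number of gates. Let $\mathcal C_0$ be a single input. Obtain $\mathcal C_i$ from $\mathcal C$ by replacing each input with a fresh copy of $\mathcal C_{i-1}$. Choose a constant $\ell$ with $\ell Z+1\le w^\ell$. By induction on $i$, the number $N$ of nodes of $\mathcal C_\ell$ satisfies
\[
w^{\ell g^2}\le N\le w^{\ell(g^2+3g+4)}.
\]
If there is an exact cover, some closed set has at most $(\ell Z+1)w^{\ell(g+3)}\le w^{\ell(g+4)}$ nodes. If there is none, a closed set of $\mathcal C_i$ contains closed sets of at least $w^{g^2}$ copies of $\mathcal C_{i-1}$. So every closed set of $\mathcal C_\ell$ has at least $w^{\ell g^2}$ nodes.

The registered candidates are $p$, the output, and a regular tournament of $2N+3$ dummies. The other nodes are the spoilers. Candidate $p$ loses to $N$ dummies. Node $u$ loses to $N-r_u+\eta$ dummies and to its predecessors.

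For $\alpha=1$ the winners are the candidates with the fewest losses, and each dummy has $N+1$ losses. So $p$ succeeds exactly if the participating nodes form a closed set. Since $m=3N+4$, a large constant $g$ gives the required gap.
\end{proof}

\subsubsection{The Three Remaining Cases}\label{sec:three}

We use the fact that the greedy algorithm approximates covering problems with $0/1$ variables and polynomially bounded nonnegative integer data within a logarithmic factor~\cite{Wol}.

\begin{proof}[Proof of Theorem~\ref{thm:control}, part 2]
We try all values of $k=\opt$ and find a solution of cost $O(k^2\log m)$. Every solution costs at most $m$, so the ratio is $O(\min(k\log m,m/k))=O(\sqrt{m\log m})$. The \emph{excess} $e(c)$ of a rival $c$ is its score minus that of $p$, plus $\eta$. Scores are integers, so $p$ succeeds exactly if no rival has positive excess.

\emph{CCDC for $\alpha\in\{0,1\}$.} Let $Y$ be the set of rivals against whom $p$ gets a point, and let $X$ be the set of the other rivals. Deleting a member of $Y$ lowers no excess. Deleting $d\in X$ lowers $e(c)$ by the points that $c$ gets against $d$. Let $D^*$ be an optimal solution.

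While some $c\in Y$ cannot be brought to excess at most $0$ by deleting at most $k$ members of $X$, delete $c$. By induction each such $c$ belongs to $D^*$, since otherwise deleting $D^*\cap X$ would suffice for $c$.

It remains to delete members of $X$ so that each remaining rival is deleted or has excess at most $0$. This is a covering problem, in which deleting $c\in X$ contributes $e(c)$ to the requirement of $c$ itself. It has a solution of size at most $k+k^2$: delete $D^*\cap X$, and at most $k$ further candidates for each remaining member of $D^*\cap Y$. The greedy algorithm finishes the job.

\emph{CCAC for $\alpha=0$.} Spoilers not defeated by $p$ never help, and we discard them. Say that a spoiler $d\ne c$ \emph{blocks} $c$ if $c$ does not defeat $d$. For each rival $c$ there is a number $r_c$ such that, when $c$ takes part, $e(c)\le0$ exactly if at least $r_c$ added spoilers block $c$.

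Discard the spoilers with $r_d>k$. Then repeatedly discard any spoiler $d$ with fewer than $r_d$ remaining blockers. The set $D$ that is left contains an optimal solution.

Of any two spoilers, one blocks the other. So in any nonempty set of spoilers, some member blocks at least half of the others. Repeating this choice gives $O(\log m)$ members who together block all the others. Perform $k$ such rounds, each on the part of $D$ not yet chosen, and let $A$ be the chosen set. Then $|A|=O(k\log m)$, and each member of $D-A$ has $k$ blockers in $A$.

Add $A$, and add $r_d$ blockers from $D$ for each $d\in A$. Now every member of $D$ has enough blockers. Finally, the greedy algorithm meets the requirements of the registered rivals with $O(k\log m)$ members of $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:control}, part 3]
\emph{CCDC for $\alpha=1$.} Take the circuit of Lemma~\ref{lem:circuit} with $g=3$, and let $N$ be its number of nodes. Put $K=w^9$, $\Lambda=4KN^2$, and $L=N\Lambda$.

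Each node has $\Lambda$ clones, except that the output has $2KL$. A clone loses to all clones of its node's predecessors. There are also \emph{tokens}. The clones of an input jointly own $L$ tokens, and each clone of a gate $u$ privately owns $r_u\Lambda$ tokens. Every token defeats $p$ and all clones that do not own it.

If there are $z$ tokens, we add a regular tournament of $2z+3$ dummies, who defeat all tokens. For $\eta=1$, one dummy also defeats all clones. Counting losses shows that $p$ can succeed only if the following holds:
\begin{itemize}
\item[$(*)$] no remaining clone owns more remaining tokens than it has remaining predecessor clones.
\end{itemize}
If no dummy is deleted, $(*)$ is also sufficient.

Given an accepted set of at most $w^6$ inputs, delete their tokens and the clones of all false nodes. Then $(*)$ holds, and the cost is at most $(w^6+1)L$.

Now suppose that there is no exact cover, and that fewer than $KL$ deletions succeed. Set an input to true if all its tokens are deleted. Fewer than $K$ inputs are true, so the output is false.

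We claim that each false node keeps at most $\Lambda/(2N)$ clones. A false input keeps none. By induction, a false gate $u$ has at most $(r_u-1)\Lambda+\Lambda/2$ remaining predecessor clones. So each of its remaining clones has lost at least $\Lambda/2$ private tokens, and at most $2KL/\Lambda=\Lambda/(2N)$ clones remain. Applied to the output, the claim forces at least $KL$ deletions, a contradiction.

The gap is at least $w^3/2$, and $m=w^{O(1)}$.

\emph{CCDC and CCAC for $\alpha=0$.} Consider a monotone formula that is an AND of \emph{clauses}, each an OR of \emph{terms}, each an AND of variables. Dinur and Safra~\cite{DS} proved that, for formulas of size $N$, the least number of true variables in a satisfying assignment is NP-hard to approximate within $2^{(\log N)^{1-\eps}}$, for every $\eps>0$.

Let there be $U$ variables and $T$ terms, and put $L=2T$. Both elections contain the terms, $L$ clones of each variable, and $\eta$ helpers defeated by $p$. A candidate's score is its number of wins.

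For CCDC, $p$ defeats all terms, and each term defeats the clones of its variables. Each clause has $UL$ guards. A guard defeats all terms outside its clause and one private candidate. Call a clone \emph{bought} if it is deleted. Fewer than $UL$ deletions leave some guard of each clause together with its private candidate.

For CCAC, the terms and clones are the spoilers, and $p$ defeats all of them. There are $UL$ registered dummies and one registered guard for each clause. A guard defeats one dummy and all spoilers except the terms of its clause. A term with $j$ variables defeats $jL$ dummies and all clones except those of its variables. Call a clone \emph{bought} if it is added.

In both elections, success at cost below $UL$ requires that a term of every clause take part, as one sees by comparing $p$ with the guards. It also requires that each participating term have at most $T$ unbought clones of its variables, as one sees by comparing $p$ with that term. So the variables with at least $L/2$ bought clones satisfy the formula. Hence an attack of cost $c$ yields an assignment with at most $2c/L$ true variables. For $c\ge UL$, the all-true assignment has this property.

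Conversely, given a satisfying assignment with $k$ true variables, buy all their clones and let exactly the true terms take part. This succeeds at cost at most $(k+1)L$. So the reductions preserve ratios up to a factor of $4$.
\end{proof}

\subsection{Voter Control}

A chair with a large budget can also delete the voters that a reduction uses for padding. We arrange that all such deletions affect the relevant contests through a single integer variable.

\begin{theorem}\label{thm:voter}
For every rational $\alpha\in[0,1]$, \cop{\alpha} is maximally resistant to CCAV, DCAV, CCDV, and DCDV.
\end{theorem}
\begin{proof}
Given an X3C instance, introduce variables $z,y_0,y_1,\dots,y_s\in\{0,1\}$ and $t\in\mathbb Z$. Let $a_{ej}=1$ if $e\in S_j$, and $a_{ej}=-1$ otherwise. With sums over $1\le j\le s$, put
\[
L_*=t+y_0-\sum_jy_j,\qquad L_e=t-y_0+\sum_ja_{ej}y_j\quad(e\in\Omega),\qquad G=t-z+y_0+\sum_jy_j.
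\]
Our \emph{forms} are $G$, $z\pm L_*$, and $z\pm L_e$ for $e\in\Omega$. In each form, every variable has coefficient $\pm1$.

All forms can be made positive exactly if there is an exact cover. Indeed, positivity forces $z=1$ and $L_*=L_e=0$ for all $e$. Then $L_e-L_*=0$ says that $e$ lies in exactly $y_0$ of the sets with $y_j=1$. Also $G=2\sum_jy_j-1>0$, so some set is chosen, and hence $y_0=1$. Conversely, an exact cover makes all forms positive with $z=y_0=1$ and $t=k-1$.

We use Construction~\ref{con:hub}, where $B$ has four candidates for each form. If $\alpha\le\frac12$, put $\theta=1$ and $\tau=|B|-1$. Otherwise put $\theta=-1$ and $\tau=1$. The pattern of a variable consists of the candidates in whose form it has coefficient $-\theta$.

There is one voter for each of $z,y_0,\dots,y_s$, casting the first vote of its pattern's triple. The padding consists of $W\ge s+2$ triples of the pattern of $t$, and $W$ triples of the complementary pattern.

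Consider any collection of such voters. Let $z$ and the $y_j$ indicate whether their voters take part. Let $t$ be the number of participating voters with the pattern of $t$, minus the number with the complementary pattern. Then $\vs(p,b)$ is $\theta$ times the form of $b$. Suppose the election is framed, and let $c$ be the points of $p$ against $B$. Lemma~\ref{lem:hub} gives the following.
\begin{itemize}
\item Let $\alpha\le\frac12$. If all forms are positive, then $c=|B|$ and $p$ is the unique winner. Otherwise $c\le|B|-4(1-\alpha)<\tau$, and $r$ is the unique winner.
\item Let $\alpha>\frac12$. If all forms are positive, then $c=0$ and $r$ is the unique winner. Otherwise $c\ge4\alpha>\tau$, and $p$ is the unique winner.
\end{itemize}
So, in either winner model, making all forms positive is equivalent to constructive success for one of $p$ and $r$. It is also equivalent to destructive success against the other. The padding has surplus $0$, so it gives every contest of the frame a margin of at least $2W$.

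For DV, all voters are present initially. The election remains framed after fewer than $W$ deletions. Given an exact cover, delete the $s-k$ voters of the unused sets and $k-1$ voters with the complementary pattern. So $\opt\le s$ for yes-instances, and $\opt\ge W$ for no-instances.

For AV, only the padding is registered. The pool contains the $s+2$ single voters and $k-1$ further voters with the pattern of $t$. The election is always framed. So $\opt\le2k+1$ for yes-instances, and $\opt=\infty$ for no-instances.

In both cases $m=O(k)$ and $n=6W+O(s)$. It suffices to let $W$ be a large constant power of $s+2$.
\end{proof}

\section{Conclusions}\label{sec:concl}

For each rational tie value we have decided which of the budgeted resistances of \cop{\alpha} are maximal. The usual Copeland system is maximally resistant to every budgeted type of control that it resists at all. Its resistance to bribery, in contrast, forces an efficient briber to spend only about twice the optimum.

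Some ratios remain undetermined. For the three cases marked S in Table~\ref{tab:control}, our lower bounds do not match the square-root algorithm. For constructive bribery in \cop{0} with rational voters, we do not know whether cost $O(\opt)+m^{O(1)}$ is achievable. For $\alpha>\frac12$ with an even number of rational voters, it would be interesting to reduce the additive term $O(m)$, which we spend entirely on removing unwanted ties.

\end{document}
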